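\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pq}{{\rm P}^{\eta}}
\newcommand{\Eq}{{\rm E}^{\eta}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\dd}{\,\mathrm d}

\title{Speed of Random Walks in Dirichlet Environment\\ on a Galton-Watson Tree: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qian and Xiao determined when a transient random walk in Dirichlet environment on a Galton-Watson tree has positive speed, and found a formula for that speed. We give a short self-contained proof of these results, and remove their moment conditions on the offspring distribution. The proof computes the mean time spent in a distant generation by means of a reversible Markov chain on the non-negative integers.
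\end{abstract}

\section{Introduction}

A directed edge reinforced random walk (ERRW) leaves its current vertex along an oriented edge chosen with probability proportional to the initial weight of that edge plus the number of its previous crossings. The choices made at one vertex form a P\'olya urn. The ERRW therefore has the annealed law of a random walk in Dirichlet environment (RWDE), and we work with the latter throughout.

Let $\mathbb T$ be a Galton-Watson tree with root $\rho$, offspring distribution $(p_n)_{n\ge0}$, generating function $f$ and mean $m\in(1,\infty]$. Denote by $\cS$ the event that $\mathbb T$ is infinite, and put $q:=1-\PP(\cS)$. A vertex $x$ has generation $|x|$, parent $x_*$ and children $x1,\dots,x\nu(x)$. The root receives an extra parent $\rho_*$ in generation $-1$. Fix $\alpha_p,\alpha_c>0$. Given the tree, take independent vectors
\[
\big(\eta(x,x_*),\eta(x,x1),\dots,\eta(x,x\nu(x))\big),\qquad x\in\mathbb T,
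\]
with Dirichlet laws of parameters $(\alpha_p,\alpha_c,\dots,\alpha_c)$, and set $\eta(\rho_*,\rho):=1$. By the \emph{environment} we mean the pair $(\mathbb T,\eta)$. Under the quenched law $\Pq$, the walk $(X_t)_{t\ge0}$ is the Markov chain started at $\rho$ with transition probabilities $\eta$. Under the annealed law $\PP$ it is the $(\alpha_p,\alpha_c)$-ERRW. At the root we abbreviate
\[
\nu:=\nu(\rho),\qquad \eta_0:=\eta(\rho,\rho_*),\qquad \eta_i:=\eta(\rho,\rho i),\qquad A_i:=\eta_i/\eta_0\quad(1\le i\le\nu).
\]

\emph{Our only standing assumption is that the walk is transient a.s.\ on $\cS$.} For $m<\infty$, this amounts to $\inf_{s\in[0,1]}\EE[\sum_{i}A_i^s]>1$ by Lyons and Pemantle \cite{LP}. The {\bf speed}
\[
v:=\lim_{t\to\infty}|X_t|/t
\]
exists a.s.\ on $\cS$ and is a constant. This is due to Gross \cite{Gross}, and is reproved in Lemma \ref{lem:reg}.

Criteria for $v>0$ were given by Lyons, Pemantle and Peres \cite{LPP} for the $\lambda$-biased walk, and by A\"id\'ekon \cite{A08} for environments whose ratios $A_i$ stay away from $0$ and $\infty$. The Dirichlet case was treated by Qian and Xiao \cite{QX}. To state their criterion, let $A$ have the law of $A_1$ given $\nu\ge1$, and put
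\[
d:=\min\{n\ge1:p_n>0\},\qquad r:=\sup\{s:f'(q)\,\EE[A^{-s}]<1\}.
\]

\begin{theorem}\label{thm:criterion}
The transient $(\alpha_p,\alpha_c)$-ERRW has $v>0$ exactly in the following cases:
\begin{itemize}
\item $p_0=0$, $p_1>0$ and $2r-\alpha_c+\alpha_p-1>0$;
\item $p_0=p_1=0$ and $(2d-1)\alpha_c+\alpha_p-1>0$;
\item $p_0>0$ and $r-\alpha_c+\alpha_p-1>0$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{QX} without the hypothesis $\EE[\nu^{d\alpha_c+3+\alpha_p}]<\infty$ made there. As in \cite{QX}, it comes from a criterion involving the conductance
\[
\beta:=\Pq(\tau=\infty),\qquad\text{where }\tau:=\inf\{t\ge0:X_t=\rho_*\}.
\]
By transience, $0<\beta<1$ a.s.\ on $\cS$, while $\beta=0$ off $\cS$. Set
\[
\Phi(k):=\frac{\Gamma(\alpha_p)\Gamma(\alpha_c+k+1)}{\Gamma(\alpha_c+1)\Gamma(\alpha_p+k)},\qquad
\sC:=\sum_{k\ge0}\Phi(k)\,\EE\big[\beta(1-\beta)^k\big]\,\EE\Big[\frac{(1-\beta)^{k+1}}{\eta_0}\Big].
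\]

\begin{theorem}\label{thm:C}
The transient $(\alpha_p,\alpha_c)$-ERRW has $v>0$ if and only if $\sC<\infty$.
\end{theorem}

For the value of $v$, let $\beta_i$, $1\le i\le\nu$, be the conductance of the subtree rooted at $\rho i$, and let $\beta_0$ be a copy of $\beta$ independent of the environment. Put $F(x):=\sum_{k\ge0}\Phi(k)x^k$ for $x\in[0,1]$. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:formula}
If the walk is transient and $\sC<\infty$, then
\begin{equation}\label{eq:formula1}
v=\frac{\EE\Big[\dfrac{\beta_0(\sum_{i}A_i-1)}{1+\sum_{i}A_i\beta_i}\,F\Big(\dfrac{1-\beta_0}{1+\sum_{i}A_i\beta_i}\Big)\Big]}
{\EE\Big[\dfrac{\beta_0(\sum_{i}A_i+1)}{1+\sum_{i}A_i\beta_i}\,F\Big(\dfrac{1-\beta_0}{1+\sum_{i}A_i\beta_i}\Big)\Big]},
\end{equation}
where the sums run over $1\le i\le\nu$. With $B:=\beta+\beta_0-\beta\beta_0$, we also have
\begin{equation}\label{eq:formula2}
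v=\frac{\EE[\beta\beta_0\,F(1-B)]}{\EE[B\,F(1-B)]}.
\end{equation}
\end{theorem}

For $m<\infty$, Theorem \ref{thm:C} and formula \eqref{eq:formula1} are \cite[Theorems 1.2 and 1.3]{QX}. For the $\lambda$-biased walk, the counterpart of \eqref{eq:formula1} is due to A\"id\'ekon \cite{A14} and that of \eqref{eq:formula2} to Rousselin \cite{R}.

The proof in \cite{QX} extends the method of \cite{A14}. It reverses trajectories, and identifies the limit law of the environment seen from the particle in terms of two dependent reinforced walks on a double tree. It then decides whether $\sC$ is finite by estimating Dirichlet integrals case by case, using the Kesten--Grincevi\v{c}ius--Goldie theorem for a lower bound.

We neither use nor reprove that limit law. Our starting point is that the mean time spent in generation $n$ before $\tau$ tends to $\EE[\beta]/v$. Passing from one generation to the next acts on moments of $1-\beta$ through a matrix, and one Beta integral shows that this matrix is symmetric with respect to $\Phi$. The convergence theorem for Markov chains then gives $v$. The same symmetry gives $\sC=\EE[BF(1-B)]$. Neither $\nu$ nor the $\eta_i$ appear in this expression, so Theorem \ref{thm:criterion} reduces to a question on the negative moments of $\beta$.

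Several ingredients have precedents. Our matrix is a variant, for the transient walk, of the mean matrix of edge local times. Following Kesten, Kozlov and Spitzer \cite{KKS}, A\"id\'ekon and de Raph\'elis \cite{AdR} used that mean matrix, and the reversible chain obtained from it, in the null recurrent regime. For the $\lambda$-biased walk, Schwarzfischer \cite{S} uses a related symmetry, that of the linearised conductance recursion, to differentiate the known speed formula.

Section \ref{sec:prelim} relates the speed to the time spent in a generation, and gives a recursion for the latter. Section \ref{sec:asy} contains the symmetry and the passage to the limit. The three theorems are deduced in Section \ref{sec:speed}.

\section{Preliminaries}\label{sec:prelim}

For $n\ge0$, let
\[
H_n:=\inf\{t\ge0:|X_t|=n\},\qquad N_n:=\#\{0\le t<\tau:|X_t|=n\}.
\]
For $k\ge0$, let
\[
u_k:=\EE[(1-\beta)^k],\qquad b_k:=\EE[\beta(1-\beta)^k].
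\]
These numbers are positive, and $b_0=\PP(\tau=\infty)$.

\subsection{Facts about Regeneration Levels}

The next lemma rests on the usual regeneration argument \cite{LPP}, in its version for levels \cite{SZ,DGPZ}.

\begin{lemma}\label{lem:reg}
There is a constant $v\in[0,1]$ such that $|X_t|/t\to v$ a.s.\ on $\cS$, and
\[
\lim_{n\to\infty}\EE[N_n]=b_0/v\in(0,\infty].
\]
\end{lemma}

\begin{proof}
Write $\PP^*:=\PP(\cdot\,|\,\tau=\infty)$. The tree is locally finite, so a walk that avoids $\rho_*$ forever is a.s.\ unbounded. Thus $h_n:=\PP(H_n<\tau)$ decreases to $b_0$.

Call $n\ge0$ a \emph{regeneration level} if $H_n<\infty$ and $|X_t|\ge n$ for all $t\ge H_n$, and denote this event by $R_n$. Let $\gamma$ be a path from $\rho$ that avoids $\rho_*$ and stops on first reaching generation $n$. The quenched probability of $\gamma$ does not involve the subtree rooted at its endpoint. By the Markov and branching properties, for any measurable set $E$ of sequences,
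\begin{multline*}
\PP^*\big((X_t)_{t\le H_n}=\gamma,\ R_n,\ (|X_{H_n+t}|-n)_{t\ge0}\in E\big)\\
=\PP\big((X_t)_{t\le H_n}=\gamma\big)\,\PP^*\big((|X_t|)_{t\ge0}\in E\big).
\end{multline*}
On $R_n$, the path $\gamma$ determines the regeneration levels below $n$. Hence, under $\PP^*$, the regeneration levels form a renewal process started at $0$, with $\PP^*(R_n)=h_n$. It does not terminate, since $\sum_nh_n=\infty$, and it cuts the increments of $(|X_t|)_{t\ge0}$ into i.i.d.\ blocks.

Let $\ell$ be the first positive regeneration level. The first block has height $\ell$ and duration $\Theta:=H_\ell=\sum_{i<\ell}N_i$. Splitting according to the last regeneration level $n-i$ in $[0,n]$ gives
\[
\EE^*[N_n]=\sum_{i=0}^nh_{n-i}\,\EE^*[N_i;\ell>i],\qquad 1=\sum_{i=0}^nh_{n-i}\,\PP^*(\ell>i).
\]
Since $b_0\le h_n\le1$ and $h_n\to b_0$, we get $\EE^*[N_n]\to b_0\EE^*[\Theta]\in(0,\infty]$ and $b_0\EE^*[\ell]=1$. During a block, $|X_t|$ stays between two consecutive regeneration levels. The strong law of large numbers therefore yields
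\[
\frac{|X_t|}{t}\longrightarrow v:=\frac{\EE^*[\ell]}{\EE^*[\Theta]}=\frac1{b_0\EE^*[\Theta]}\qquad\PP^*\text{-a.s.}
\]
On $\cS$ the walk visits $\rho_*$ finitely often, so the quenched Markov property at these visits extends the convergence to $\PP(\cdot\,|\,\cS)$.

We have shown that $\EE[N_n;\tau=\infty]\to b_0/v$, which finishes the proof if $v=0$. Suppose that $v>0$, that is, $\EE^*[\Theta]<\infty$. Consider the trajectories that step to $\rho1$, come back to $\rho$ for the first time after $\sigma$ further steps, step to $\rho2$, and never visit $\rho$ again. They satisfy $\tau=\infty$ and $\Theta>\sigma$. By independence of the two subtrees,
\[
\EE[\Theta;\tau=\infty]\ \ge\ \EE[\eta_1\eta_2;\nu\ge2]\ \EE[\tau;\tau<\infty]\ b_0 .
\]
The first factor is positive because $m>1$. Thus $\sum_n\EE[N_n;\tau<\infty]=\EE[\tau;\tau<\infty]$ is finite, and $\EE[N_n;\tau<\infty]\to0$.
\end{proof}

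\subsection{Facts about RWDE}

We realise the Dirichlet vector at the root as $\eta_i=G_i/(G_0+\dots+G_\nu)$, so that $A_i=G_i/G_0$. Here $G_0,G_1,G_2,\dots$ are independent Gamma variables of scale $1$ and shapes $\alpha_p,\alpha_c,\alpha_c,\dots$, independent of $\nu$.

A \emph{functional} is a measurable function $Y$ of the environment with values in $[0,\infty]$. For $1\le i\le\nu$, we write $Y_i$ for its value on the subtree rooted at $\rho i$, with $\rho$ in the role of $\rho_*$. Given $\nu$, the environments of these subtrees are independent copies of the whole environment, and are independent of the $G_i$.

From $\rho$, the walk fails to return to $\rho$ before $\tau$ with quenched probability $\eta_0+\sum_i\eta_i\beta_i$. The inverse of this number is $g:=\Eq[N_0]\ge1$. Up to time $\tau$, the mean number of steps from $\rho$ to $\rho i$ is $g\eta_i$, and that of steps from $\rho$ to $\rho_*$ is $g\eta_0=1-\beta$. Hence
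\begin{equation}\label{eq:beta}
1-\beta=\frac1{1+\sum_{i}A_i\beta_i},\qquad g=\frac{1-\beta}{\eta_0}.
\end{equation}
Define an operator on functionals by
\[
\cL Y:=\sum_{i=1}^\nu g\eta_iY_i=(1-\beta)\sum_{i=1}^\nu A_iY_i .
\]
Then
\begin{equation}\label{eq:L}
\cL\beta=\beta,\qquad g=\cL1+(1-\beta),\qquad \Eq[N_n]=\cL^ng .
\end{equation}
The first identity restates \eqref{eq:beta}, and the second holds because $\eta_0+\dots+\eta_\nu=1$. The third follows by induction: each step from $\rho$ to $\rho i$ starts an excursion whose mean time in generation $n+1$ is $(\Eq[N_n])_i$.

\section{Asymptotics of the time spent in a generation}\label{sec:asy}

\subsection{A Symmetry}

\begin{lemma}\label{lem:sym}
There is a matrix $(Q(k,j))_{k,j\ge0}$ with entries in $(0,\infty)$ such that, for every functional $Y$ and all $k\ge 0$,
\begin{equation}\label{eq:Q}
\EE\big[(1-\beta)^k\,\cL Y\big]=\sum_{j\ge0}Q(k,j)\,\EE\big[(1-\beta)^j\,Y\big].
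\end{equation}
It satisfies
\begin{equation}\label{eq:sym}
\sum_{j\ge0}Q(k,j)b_j=b_k\qquad\text{and}\qquad\Phi(k)Q(k,j)=\Phi(j)Q(j,k).
\end{equation}
\end{lemma}

\begin{proof}
For $1\le i\le\nu$, put $W_i:=G_0+G_i+\sum_{1\le l\le\nu,\,l\ne i}G_l\beta_l$. By \eqref{eq:beta} and the negative binomial series,
\[
A_i(1-\beta)^{k+1}=\frac{G_0^k\,G_i}{\big(W_i-G_i(1-\beta_i)\big)^{k+1}}
=\sum_{j\ge0}\binom{k+j}{j}\frac{G_0^k\,G_i^{j+1}}{W_i^{k+j+1}}\,(1-\beta_i)^j .
\]
Multiply by $Y_i$, sum over $i$ and take expectations. Given $\nu$, the pair $(\beta_i,Y_i)$ has the law of $(\beta,Y)$ and is independent of $(G_0,G_i,W_i)$. This proves \eqref{eq:Q} with
\[
Q(k,j):=\binom{k+j}{j}\,\EE\Big[\sum_{i=1}^\nu\frac{G_0^k\,G_i^{j+1}}{W_i^{k+j+1}}\Big]>0 .
\]
Taking $Y=\beta$ gives the first identity in \eqref{eq:sym}, which also shows that the entries are finite.

The ratio $G_0/(G_0+G_i)$ has the Beta$(\alpha_p,\alpha_c)$ law and is independent of $G_0+G_i$. Given $\nu$, it is thus independent of the pair $(G_0+G_i,W_i)$. If $U$ has this Beta law, then
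\[
Q(k,j)=\EE\big[U^k(1-U)^{j+1}\big]\ \binom{k+j}{j}\ \EE\Big[\sum_{i=1}^\nu\Big(\frac{G_0+G_i}{W_i}\Big)^{k+j+1}\Big].
\]
The last two factors are symmetric in $(k,j)$, and so is
\[
\Phi(k)\,\EE\big[U^k(1-U)^{j+1}\big]
=\frac{\Gamma(\alpha_p+\alpha_c)}{\Gamma(\alpha_c)\Gamma(\alpha_c+1)}\cdot
\frac{\Gamma(\alpha_c+k+1)\,\Gamma(\alpha_c+j+1)}{\Gamma(\alpha_p+\alpha_c+k+j+1)}.\qedhere
\]
\end{proof}

For a functional $Y$, define
\begin{equation}\label{eq:Lambda}
\Lambda(Y):=\sum_{k\ge0}\Phi(k)\,b_k\,\EE\big[(1-\beta)^kY\big]=\EE\big[\beta_0\,Y\,F(1-B)\big].
\end{equation}
The two expressions agree because $1-B=(1-\beta)(1-\beta_0)$. Note that $\sC=\Lambda(g)\ge\Lambda(\beta)>0$. By \eqref{eq:sym} we have $\sum_k\Phi(k)b_kQ(k,j)=\Phi(j)b_j$, so \eqref{eq:Q} gives
\begin{equation}\label{eq:inv}
\Lambda(\cL Y)=\Lambda(Y).
\end{equation}

\subsection{Passage to the Limit}

We use the convergence theorem for Markov chains in the following form \cite[Sections 1.7 and 1.8]{N}. If an irreducible aperiodic stochastic matrix $\Pi$ on $\{0,1,\dots\}$ has an invariant measure $\pi$ with entries in $(0,\infty)$, then $\Pi^n(0,k)\to\pi_k/\sum_j\pi_j$ for each $k$. The limit is $0$ when the sum is infinite.

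\begin{proposition}\label{prop:limit}
As $n\to\infty$, $\EE[N_n]$ tends to $b_0\,\sC/\Lambda(\beta)$ if $\sC<\infty$, and to $\infty$ if $\sC=\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:sym}, $\Pi(k,j):=Q(k,j)b_j/b_k$ is a stochastic matrix with positive entries. It is reversible for $\pi_k:=\Phi(k)b_k^2$, a measure of total mass $\Lambda(\beta)$. Put $y_k:=\EE[(1-\beta)^kg]/b_k$. From \eqref{eq:L} and $n$ applications of \eqref{eq:Q},
\[
\EE[N_n]=\EE[\cL^ng]=b_0\sum_{k\ge0}\Pi^n(0,k)\,y_k,\qquad\text{while}\qquad\sum_{k\ge0}\pi_ky_k=\sC .
\]

Suppose that $\Lambda(\beta)<\infty$. Then $\Pi^n(0,k)\to\pi_k/\Lambda(\beta)$, and reversibility gives
\[
\Pi^n(0,k)=\frac{\pi_k}{\pi_0}\,\Pi^n(k,0)\le\frac{\pi_k}{\pi_0}.
\]
We conclude by dominated convergence if $\sC<\infty$, and by Fatou's lemma if $\sC=\infty$.

Suppose that $\Lambda(\beta)=\infty$. Then $\sC=\infty$ and $\Pi^n(0,k)\to0$ for each $k$, so it is enough to show that $y_k\to\infty$. For $\varepsilon\in(0,1/2)$,
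\[
b_k\le2\varepsilon u_k+(1-2\varepsilon)^k,\qquad u_k\ge(1-\varepsilon)^k\,\PP(\beta\le\varepsilon).
\]
The last probability is positive, since $\beta\le\sum_iA_i$ by \eqref{eq:beta}. Hence $b_k/u_k\to0$, and $g\ge1$ gives $y_k\ge u_k/b_k\to\infty$.
\end{proof}

\section{Speed of ERRW}\label{sec:speed}

\subsection{Speed Formula}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:formula}]
Comparing Lemma \ref{lem:reg} with Proposition \ref{prop:limit}, we see that $v>0$ if and only if $\sC<\infty$, and that in this case $v=\Lambda(\beta)/\sC$.

Whether or not $\sC$ is finite, \eqref{eq:L} and \eqref{eq:inv} give
\begin{equation}\label{eq:C}
\sC=\Lambda(\cL1)+\Lambda(1-\beta)=\Lambda(2-\beta)=\EE\big[B\,F(1-B)\big].
\end{equation}
For the last equality, exchange the i.i.d.\ variables $\beta$ and $\beta_0$ in \eqref{eq:Lambda}, and note that $B$ is the average of $\beta_0(2-\beta)$ and $\beta(2-\beta_0)$. This proves \eqref{eq:formula2}.

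By \eqref{eq:beta} and \eqref{eq:Lambda}, the denominator of \eqref{eq:formula1} is $\Lambda(\cL1)+\Lambda(1-\beta)=\sC$. When it is finite, the numerator is $\Lambda(\cL1)-\Lambda(1-\beta)=\Lambda(1)-\Lambda(1-\beta)=\Lambda(\beta)$. This proves \eqref{eq:formula1}.
\end{proof}

\subsection{Conditions for Positive Speed}

Write $\PP_\cS:=\PP(\cdot\,|\,\cS)$ and $M(s):=\EE_\cS[\beta^{-s}]$, a non-decreasing function of $s>0$. Let $\mu$ be the number of children of $\rho$ with an infinite subtree, and relabel the children so that these come first. Given $\mu$, their environments are independent with law $\PP_\cS$. They are also independent of $(G_0,\dots,G_\mu)$, whose law is unchanged. We have
\[
\PP_\cS(\mu=1)=\sum_{n\ge1}np_nq^{n-1}=f'(q).
\]
This is less than $1$ because $m>1$, and it vanishes exactly when $p_0=p_1=0$. Define
\[
\kappa:=\begin{cases}r&\text{if }f'(q)>0,\\ d\alpha_c&\text{if }f'(q)=0,\end{cases}
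\qquad\qquad\varphi(s):=f'(q)\,\EE[A^{-s}].
\]
On $[0,\alpha_c)$, the function $\EE[A^{-s}]=\Gamma(\alpha_p+s)\Gamma(\alpha_c-s)/(\Gamma(\alpha_p)\Gamma(\alpha_c))$ is smooth and convex, starts at $1$ and tends to infinity. It is infinite for $s\ge\alpha_c$. So if $f'(q)>0$, then $0<\kappa<\alpha_c$ and $\varphi(\kappa)=1$. In both cases $\varphi<1$ on $[0,\kappa)$.

The threshold $\kappa$ in the next lemma was found in \cite[Section 4.2]{QX}, and the use of truncated conductances in its proof follows \cite{A08,A14,QX}. The rate of divergence in (b) takes the place of a tail estimate.

\begin{lemma}\label{lem:moments}
{\rm(a)} $M(s)<\infty$ for $0<s<\kappa$.\quad {\rm(b)} $\liminf_{s\uparrow\kappa}(\kappa-s)M(s)>0$.
\end{lemma}

\begin{proof}
(a) The variables $\beta^{(n)}:=\Pq(H_n<\tau)$ decrease from $\beta^{(0)}=1$ to $\beta$. Put $M_n:=\EE_\cS[(\beta^{(n)})^{-s}]$. The argument for \eqref{eq:beta}, applied to the walk stopped in generation $n+1$, shows that on $\cS$,
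\[
\frac1{\beta^{(n+1)}}=1+\frac1{\sum_{i=1}^\nu A_i\beta_i^{(n)}} .
\]
Let $D:=2$ if $f'(q)>0$, and $D:=d\ge2$ otherwise. On $\cS$, either $\mu=1$ or $\mu\ge D$. Bound the sum from below by its first term if $\mu=1$, and by the geometric mean of its first $D$ terms if $\mu\ge D$. Choose $a>1$ with $a\varphi(s)<1$, and then $C$ with $(1+x)^s\le C+ax^s$ for all $x\ge0$. We obtain
\[
M_{n+1}\le C+a\varphi(s)M_n+aK\Big(\EE_\cS\big[(\beta^{(n)})^{-s/D}\big]\Big)^D,\qquad K:=\EE[G_0^s]\,\big(\EE[G_1^{-s/D}]\big)^D .
\]
Here $K<\infty$ because $s<\kappa\le D\alpha_c$. Splitting on the event $\{\beta<\varepsilon\}$ and using H\"older's inequality,
\[
\Big(\EE_\cS\big[(\beta^{(n)})^{-s/D}\big]\Big)^D\le2^D\Big(\varepsilon^{-s}+\PP_\cS(\beta<\varepsilon)^{D-1}M_n\Big).
\]
By transience, $\PP_\cS(\beta<\varepsilon)\to0$ as $\varepsilon\to0$. For small $\varepsilon$ we thus have $M_{n+1}\le C'+cM_n$, with constants $c<1$ and $C'<\infty$ that do not depend on $n$. As $M_0=1$, the sequence $(M_n)$ is bounded, and (a) follows by monotone convergence.

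(b) Let $0<s<\kappa$, and suppose first that $f'(q)>0$. We have $\beta\le A_1\beta_1$ if $\mu=1$, and $\beta\le1$ otherwise. Hence $M(s)\ge\varphi(s)M(s)+1-f'(q)$. Since $M(s)$ is finite,
\[
M(s)\ge\frac{1-f'(q)}{1-\varphi(s)},
\]
and $1-\varphi(s)=\varphi(\kappa)-\varphi(s)=O(\kappa-s)$. If $f'(q)=0$, we use $\beta\le(G_1+\dots+G_d)/G_0$ on $\{\nu=d\}$ to get
\[
M(s)\ge p_d\,\frac{\Gamma(\alpha_p+s)\,\Gamma(d\alpha_c-s)}{\Gamma(\alpha_p)\,\Gamma(d\alpha_c)} .
\]
The right-hand side has a simple pole at $s=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $\theta:=\alpha_c-\alpha_p+1$. By Theorem \ref{thm:C}, we must show that $\sC<\infty$ is equivalent to $\theta<\kappa$ when $p_0>0$, and to $\theta<2\kappa$ when $p_0=0$.

Write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$. Stirling's formula gives $\Phi(k)\asymp(k+1)^\theta$. If $\theta\le0$, then $BF(1-B)\le\sup_k\Phi(k)<\infty$, so $\sC<\infty$ by \eqref{eq:C}. This agrees with the claim, since $\kappa>0$.

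Let $\theta>0$. The Taylor coefficients of $(1-x)^{-\theta-1}$ are also of order $(k+1)^\theta$, so $F(x)\asymp(1-x)^{-\theta-1}$ on $[0,1)$. Moreover $\beta\vee\beta_0\le B\le2(\beta\vee\beta_0)$. By \eqref{eq:C}, $\sC$ is finite if and only if
\[
J(\theta):=\EE\big[(\beta\vee\beta_0)^{-\theta};\ \beta\vee\beta_0>0\big]<\infty .
\]

\emph{Case $p_0>0$.} Here $\PP(\beta_0=0)=q>0$, so $q(1-q)M(\theta)\le J(\theta)\le2M(\theta)$. By Lemma \ref{lem:moments}, $M(\theta)$ is finite if and only if $\theta<\kappa$.

\emph{Case $p_0=0$.} Here $\PP(\cS)=1$. If $\theta<2\kappa$, then $\beta\vee\beta_0\ge\sqrt{\beta\beta_0}$ gives $J(\theta)\le M(\theta/2)^2<\infty$. As $J$ is non-decreasing, it remains to show that $J(2\kappa)=\infty$. With $\psi(x):=\PP(1/\beta>x)$, independence gives
\[
J(2\kappa)=1+2\kappa\int_1^\infty x^{2\kappa-1}\psi(x)^2\dd x .
\]
For $0<s<\kappa$, the Cauchy--Schwarz inequality yields
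\[
M(s)-1=s\int_1^\infty x^{s-1}\psi(x)\dd x\le\frac{s}{\sqrt{2(\kappa-s)}}\Big(\int_1^\infty x^{2\kappa-1}\psi(x)^2\dd x\Big)^{1/2}.
\]
If $J(2\kappa)$ were finite, we would have $M(s)=O((\kappa-s)^{-1/2})$ as $s\uparrow\kappa$, contradicting Lemma \ref{lem:moments}(b).
\end{proof}

\end{document}
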